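\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\saw}{\operatorname{saw}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Finite Gap Approximation of\\ Singular Almost Periodic Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite gap Jacobi matrices are almost periodic. In the converse direction, we prove that the operator norm distance from an almost periodic Jacobi matrix to the finite gap class is at most the infimum of its off-diagonal entries. Hence every singular almost periodic Jacobi matrix, in particular every almost periodic diagonal matrix, is a norm limit of finite gap matrices. Nothing is assumed about the frequencies, the regularity of the coefficients or the spectrum. The main step shows that the same infimum is exactly the distance to the almost periodic Jacobi matrices with finite spectrum.

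\smallskip\noindent
\emph{Key words:} spectral theory; almost periodic Jacobi matrices; isospectral torus; theta functions

\noindent\emph{MSC:} 47B36; 37K20; 42A75; 14H42
\end{abstract}

\section{Introduction}
Let us first fix the setting. A two-sided Jacobi matrix acts on $\ell^2(\bbZ)$ by
\[
Je_n=a_ne_{n-1}+b_ne_n+a_{n+1}e_{n+1},\qquad a_n\ge0,\quad b_n\in\bbR .
\]
It is \emph{almost periodic} if both coefficient sequences are almost periodic in the sense of Bohr, and \emph{singular} if $\inf a_n=0$. For a finite union $E$ of disjoint nondegenerate compact intervals, the isospectral torus $J(E)$ consists of the Jacobi matrices that have spectrum $E$ and are reflectionless there. We write
\[
\FG=\bigcup_E J(E)
\]
for the finite gap class. Its elements are almost periodic and nonsingular, have purely absolutely continuous spectrum, and are given by theta functions \cite[Chapters~8,~9]{Teschl}. Eichinger \cite{Eich} parametrized them by periodic GMP matrices, the coordinates on which Yuditskii's Killip--Simon theorem \cite{Yud} is built.

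How much of the almost periodic class can be reached from $\FG$? To first order, opening finitely many small gaps in the spectrum of the free matrix adds trigonometric polynomials to its coefficients. The question thus asks for a nonlinear form of Bohr's approximation theorem.

The classical answers start from a spectrum that is already close to a finite gap set. For Schr\"odinger operators, Marchenko and Ostrovskii \cite{MO} treated periodic potentials, and Levitan \cite{Lev1,Lev2} treated classes of reflectionless potentials with infinitely many gaps. For homogeneous spectra see Sodin and Yuditskii \cite{SY}, and for the inverse spectral theory of small analytic quasi-periodic potentials see \cite{BDGL}. Closures under locally uniform convergence are much larger \cite{Mar}, but that topology does not preserve almost periodicity.

To see the difficulty, take $a_n=0$ and $b_n=f(\omega+n\alpha)$ with $f$ continuous on $\bbT^d=\bbR^d/\bbZ^d$. Each eigenvector occupies a single site, and its eigenvalue moves with the phase $\omega$. A uniform approximant has to follow this motion while it stays on one isospectral torus and moves linearly there. Our main result is that this is always possible.

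\begin{Theorem}\label{thm:main}
Every almost periodic Jacobi matrix $J$ satisfies
\[
\inf_{J'\in\FG}\|J-J'\|\le\inf_n a_n .
\]
\end{Theorem}

\begin{Corollary}
The operator norm closure of $\FG$ contains every singular almost periodic Jacobi matrix. In particular:
\begin{itemize}
\item[$(i)$] it contains every real almost periodic diagonal matrix;
\item[$(ii)$] for any $q\ge1$, every almost periodic Jacobi matrix belongs to it once the entries $a_{qk}$, $k\in\bbZ$, are replaced by zero;
\item[$(iii)$] every almost periodic Jacobi matrix is the midpoint of two of its elements.
\end{itemize}
\end{Corollary}

For $(iii)$, double the off-diagonal entries of one parity and delete the others. We do not decide whether the bound in Theorem~\ref{thm:main} can be replaced by zero for nonsingular $J$. Our proof passes through matrices with finite spectrum, and for these the bound is exact.

\begin{Theorem}\label{thm:finite}
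The distance from an almost periodic Jacobi matrix $J$ to the set of almost periodic Jacobi matrices with finite spectrum equals $\inf_n a_n$.
\end{Theorem}

Without the requirement that the approximants be tridiagonal, density of elements with finite spectrum is the real rank zero property of the underlying $C^*$-algebra; cf.~\cite{EE}. With it, an eigenvalue at a given site can change only by trading places with a nearly equal eigenvalue elsewhere. We therefore store a fine net of eigenvalues along the lattice and carry them to the places where they are needed. Carrying them sets other eigenvalues in motion, but only lower ones, so that the construction ends after finitely many steps. To reach $\FG$, we then replace each eigenvalue by many small groups of bands. These are chosen so that a linear motion on the isospectral torus imitates the given nonlinear one.

Several ingredients have well-known sources. We order finite matrices by cubic billiard sequences \cite{AMST}. Exchanging close eigenvalues is in the spirit of Berg's technique \cite{Berg}, and Lemma~\ref{lem:gaps} is an elementary relative of the gap opening of Avila, Bochi and Damanik \cite{ABD}. We read the theta function as a sum over filling numbers, as in \cite{BDE}, and use its soliton degeneration \cite{Mum}.

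Section~\ref{sec:finite} collects facts about finite Jacobi matrices. We prove Theorem~\ref{thm:finite} in Section~\ref{sec:flat} and Theorem~\ref{thm:main} in Section~\ref{sec:fg}. Unless $\|\cdot\|$ is applied to an operator, matrices are compared in the supremum norm of their coefficients. For a vector or a number, $\|\cdot\|$ is the distance to the integer lattice.

\section{Finite Jacobi matrices}\label{sec:finite}
We call the off-diagonal entries \emph{links}. A \emph{block} is a finite Jacobi matrix whose links are positive. It is determined by its eigenvalues, which are simple, and by the weights of its spectral measure at the first site. To \emph{retune} a block is to change some eigenvalues and keep the weights.

\begin{Lemma}[\cite{BFR}; see also \cite{Tomei}]\label{lem:BFR}
The set of $N\times N$ Jacobi matrices with simple spectrum is homeomorphic to $\{\lambda_1<\dots<\lambda_N\}\times\Pi_N$, where the first component is the spectrum and $\Pi_N$ is the permutohedron. Blocks correspond to the interior of $\Pi_N$.
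\end{Lemma}

The homeomorphism of \cite{BFR} is $U^*\Lambda U\mapsto\operatorname{diag}(U\Lambda U^*)$, onto the convex hull of the permutations of the spectrum. We identify these polytopes with $\Pi_N$ by barycentric subdivision.

\begin{Lemma}\label{lem:exchange}
$(i)$ Let $(X,Y,\lambda)$ run through a compact set of triples in which $X$ and $Y$ are blocks with the common eigenvalue $\lambda$. Mark, in a continuous way, some simple eigenvalues of $X\oplus Y$. Write $X(e)$, $Y(e)$ for the blocks with $\lambda$ retuned to $e$. If $e\ne e'$ are close enough to $\lambda$, there is a path of Jacobi matrices from $X(e)\oplus Y(e')$ to $X(e')\oplus Y(e)$ along which $e$, $e'$ and the marked eigenvalues stay fixed. It has diameter $O(|e-e'|)$ and depends continuously on the data.

$(ii)$ Let $X_1,\dots,X_m$ run through compact sets of blocks, and let $\varepsilon>0$. For $\sigma>0$ there is $\omega(\sigma)\in(0,\sigma)$ with the following property. Suppose that eigenvalues $e$ of $X_1$ and $e'$ of $X_m$ satisfy $|e-e'|\le\omega(\sigma)$, and that every other pair of eigenvalues of $X_1\oplus\dots\oplus X_m$ is at least $\sigma$ apart. Then an isospectral path of diameter at most $\varepsilon$ leads to $X_1(e')\oplus X_2\oplus\dots\oplus X_m(e)$.
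\end{Lemma}
\begin{proof}
$(i)$ Take as variables the two copies of $\lambda$, the marked eigenvalues, and a link $\tau$ between $X$ and $Y$. Let $\psi$, $\varphi$ be the eigenvectors of the two copies at $\tau=0$. Project them onto the spectral subspace of the two eigenvalues near $\lambda$ and orthonormalize. In this basis the matrix restricts to a symmetric $2\times2$ matrix $M$, smooth in all variables. At $\tau=0$ it is diagonal, and $\partial_\tau M_{12}$ is the product of the last entry of $\psi$ and the first entry of $\varphi$, which is not zero.

Hence $M$ and the marked eigenvalues of the coupled matrix are local coordinates. Fix the latter and conjugate $M=\operatorname{diag}(e,e')$ by rotations through a right angle, in the direction that makes $\tau\ge0$.

$(ii)$ We may assume $e\neq e'$. Move $X_1\oplus\dots\oplus X_{m-1}$ by a small fixed fraction of the way to the center of the permutohedron. The results form a compact set of blocks. Apply $(i)$ with all other eigenvalues marked, and return along a segment of the permutohedron.
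\end{proof}

\begin{Lemma}\label{lem:flow}
Let $I$ be a finite union of disjoint nondegenerate compact intervals, and let $\cA$ be the set of $N\times N$ Jacobi matrices with spectrum in $I$. Let $F\subset\bbR$ be closed, and let $\mathcal K\subset\cA$ be a compact set of matrices whose eigenvalues in $F$ are simple. There is a flow near $\mathcal K$ that preserves the part of the spectrum in $F$ and, for small positive times, takes $\mathcal K$ to blocks whose other eigenvalues lie in the interior of $I$. Moreover, $\cA$ is a neighborhood retract in the space of real symmetric tridiagonal matrices.
\end{Lemma}
\begin{proof}
At $X\in\mathcal K$, increase the vanishing links with speed one. This does not move simple eigenvalues to first order. In addition, retune the blocks so that eigenvalues in $\partial I\setminus F$ move inward with high speed. The resulting direction is definite, with the inward sign, on each of the corresponding eigenspaces.

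The eigenvalues of $X$ in $F$ are independent smooth functions near $X$, so the direction extends to a local vector field that preserves them. The remaining requirements are open and all requirements are convex. A partition of unity gives the flow. For $F=\varnothing$ and $\mathcal K=\cA$, following the flow until it enters $\cA$ is a retraction.
\end{proof}

\section{Almost periodic Jacobi matrices with finite spectrum}\label{sec:flat}
\subsection{Definitions}
Fix positive integers $n_0,\dots,n_d$ and rationally independent $\varrho_0,\dots,\varrho_d>0$ with $\sum n_i\varrho_i=1$. For $0\le i\le d$ and $k\in\bbZ$ let $W_{i,k}$ be an $n_i\times n_i$ Jacobi matrix, a \emph{word} of type $i$. A \emph{slot} of a word is one of its blocks together with an eigenvalue of that block, the \emph{energy} of the slot.

We line up the words on $\bbZ$, those of each type in increasing order of $k$. The cut that has exactly the words $W_{i,k}$, $k<N_i$, on its left is placed in front of the site $\sum n_iN_i$. The direct sum of the words is the \emph{rest matrix} of the order. For $y\in\bbR^{d+1}$ we give $W_{i,k}$ the \emph{time} $(k+y_i)/\varrho_i$.

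\begin{Definition}
A \emph{state} is an order of the words, with a spacing $s\in[0,1]$ between any two neighbors, such that for some $y$ the times are nondecreasing and neighbors with $s<1$ have equal times. Words joined by zero spacings may be permuted without changing the state. A pair of neighbors with $s<1$ is a \emph{contact}.
\end{Definition}

Two types have equal times at most once, so a state has at most $D=d(d+1)/2$ contacts. Contacts join the words into groups. The states with the same ordered groups and $k$ contacts form the interior of a $k$-dimensional ball, a product of permutohedra, which we call a $k$-\emph{cell}. Its boundary consists of cells of lower dimension.

\begin{Definition}
A \emph{rule} of range $R$ assigns a Jacobi matrix to each state, continuously on each closed cell. The coefficients at a site depend, in a translation invariant way, only on the words and spacings within distance $R$. They are those of the rest matrix if there is no contact within that distance.
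\end{Definition}

A rule $\Phi$ gives matrices $\Phi(y)$. Order the words by their times, use the spacings $\min(1,\Delta t/\eta)$, where $\Delta t$ is the time difference of the neighbors, and apply $\Phi$ site by site. For any fixed length and small $\eta$, these data agree with a state on each interval of that length; otherwise a limit $\eta\to0$, taken modulo translations, gives a contradiction. Thus $\Phi(y)$ is well defined. We take the length much larger than $DR$, so that $\Phi(y)$ is a direct sum of blocks of bounded size.

We shall twice \emph{change the words} of a rule. Suppose that each new word is joined by a path to the old one. Move it along this path by the fraction $\max\min(1,2-2s)$, the maximum being over all contacts within a large fixed distance, and zero if there are none. Then apply the old rule with the spacings $\min(1,2s)$. Wherever the old rule acts, the words are the old ones, so this defines a rule for the new words.

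A \emph{box} is an interval filled by consecutive words, and its \emph{tail} is the sequence of words on its right. A \emph{disk} is a continuous map $X$ from a closed ball $B$ of positive dimension to the Jacobi matrices on a box. To \emph{deform} a disk is to add a finite part of the tail as a direct summand and then to apply a homotopy that is stationary on $\partial B$. The \emph{cost} is the largest change of a coefficient. In intermediate steps a box may end between two blocks of a word.

Below, $\cA\supset\cB$ are classes of matrices on boxes. They contain the rest matrices, and are stable under direct sums and under removal of summands that are words. A rule is in a class if its restrictions to sufficiently large boxes are.

\begin{Lemma}\label{lem:cells}
Let the words be periodic in $k$. Suppose that every disk in $\cA$ with boundary in $\cB$ can be deformed within $\cA$ to a disk in $\cB$ at cost less than $\varepsilon'$. Then every rule $\Phi$ in $\cA$ is within $D\varepsilon'$ of a rule in $\cB$.
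\end{Lemma}
\begin{proof}
We construct a homotopy of rules in $\cA$, from $\Phi$ to a rule in $\cB$, by induction over the cells. It is stationary on the $0$-cells. Suppose that it is defined, with range $R$, on cells of dimension less than $k$, and consider a $k$-cell.

If the contacts fall into two nonempty sets whose distance exceeds $2R+4\max n_i$, each site sees at most one of them. The homotopy is then already determined by the lower cells, and has the required properties by passing to direct sums.

Otherwise all contacts, with their $R$-neighborhoods, lie in a box of bounded length. Attach the given homotopy on the boundary, as a thin collar, to the map $\Phi$ on the cell. This is a disk in $\cA$ with boundary in $\cB$. Deforming it extends the homotopy over the cell and adds less than $\varepsilon'$ to its size.

There are finitely many such boxes up to translation. The possible tails lie in a compact space, and each deformation uses only a finite part of the tail. So finitely many deformations suffice, and we can select one by looking a bounded distance to the right. The extended homotopy again has finite range: it differs from the old prescription only at sites that see all $k$ contacts of such a cell.
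\end{proof}

\subsection{The choice of the words}
Let $J$ be almost periodic. After an arbitrarily small change, its coefficients are continuous functions of $(n\alpha,n\bmod q)\in\bbT^d\times\bbZ/q\bbZ$, where $d\ge1$, $q\ge2$, and $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Shift $J$ so that $a_0$ is close to $\inf a_n$, and multiply $a$ by a cutoff that differs from one only near the point $(0,0)$. We achieve that
\begin{equation}\label{eq:zeros}
a_n=0\qquad\text{if } n\in q\bbZ \text{ and } \|n\alpha\|<2r,
\end{equation}
for some $r>0$ that is not a value of $\|n\alpha\|$. No two changed links are adjacent, so the change in operator norm exceeds the original $\inf a_n$ by as little as we please. It remains to approximate a matrix with \eqref{eq:zeros} arbitrarily well. From now on $J$, $d$ and $D$ are fixed, and $\varepsilon>0$ is arbitrary.

\begin{Lemma}\label{lem:words}
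There are $n_i$, $\varrho_i$, words of some period $K$ in $k$, and disjoint open intervals $U_c$, one for each slot $c$ modulo this period, such that:
\begin{itemize}
\item[$(i)$] $U_c$ contains the energy of $c$, and retuning all slots within small neighborhoods of their intervals $\overline{U_c}$ changes the words by $O(\varepsilon)$;
\item[$(ii)$] there is a rule $\Phi$ with $\|\Phi(0)-J\|=O(\varepsilon)$ whose spectra lie in the interior $U$ of $\bigcup\overline{U_c}$.
\end{itemize}
\end{Lemma}
\begin{proof}
The set $Z=\{n\in q\bbZ\colon\|n\alpha\|<r\}$ has bounded gaps. Let $\mathcal T_\varepsilon$ be the convex set of Jacobi matrices within $\varepsilon$ of $J$ whose links vanish on $Z$, and let $\Sigma_\varepsilon$ be the closure of the union of their spectra. Each point of $\Sigma_\varepsilon$ is an eigenvalue of a finite matrix that is a limit of pieces of elements of $\mathcal T_\varepsilon$ between consecutive points of $Z$. It can be retuned in a small interval at cost less than $\varepsilon$.

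Choose finitely many such matrices $Y_l$, each with a distinguished slot, whose open intervals $O_l$ cover $\Sigma_\varepsilon$. We take $\overline{O_l}$ free of the other eigenvalues of the same block. The $O_l$ also cover $\Sigma_{\varepsilon'}$ for some $\varepsilon'\in(\varepsilon,2\varepsilon)$. By recurrence, each $Y_l$ can be substituted for a piece of $J$ in some interval $[0,n_*)$ without leaving $\mathcal T_{\varepsilon'}$.

Choose multiples $n_0,\dots,n_d\ge n_*$ of $q$ and very small vectors $\epsilon_i\equiv n_i\alpha\pmod{\bbZ^d}$ that span a simplex with $0$ in its interior. Define $\varrho_i>0$ by $\sum\varrho_i\epsilon_i=0$ and $\sum\varrho_in_i=1$. These numbers are the coordinates of $(1,\alpha)$ in a rational basis, so they are rationally independent. Let $W_i$ be the restriction of $J$ to $[0,n_i)$.

Let $y\in[0,1]^{d+1}$, and consider any order that respects time differences greater than one. A cut near the time $t$ has $|N_i-\varrho_it|\le4$. Its position $n$ therefore satisfies $\|n\alpha\|\le4\sum|\epsilon_i|$. Hence the rest matrix formed from the $W_i$ lies in $\mathcal T_\varepsilon$. Given a state, place the words on the real line with the given spacings, add independent uniform variables on $[0,1]$ to their places, and take the expected rest matrix of the new order. This is a rule with spectra in $\Sigma_\varepsilon$ and with $\Phi(0)\in\mathcal T_\varepsilon$.

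Let $W^l$ be $W_0$ with $Y_l$ substituted. Let $\Lambda$ be the set of eigenvalues of all $W^l$ and of $W_1,\dots,W_d$, and let $\rho>0$ be small. Cut $\bigcup\overline{O_l}\setminus(\Lambda+(-\rho,\rho))$ into finitely many intervals, each in one $\overline{O_l}$. For each of them take a copy of $W^l$ whose distinguished slot is retuned to the midpoint, and assign the interval to this slot. Let $W_{0,k}$ run periodically through these copies and the $W^l$, with period $K$, and put $W_{i,k}=W_i$ for $i\ge1$.

Finally, for $\lambda\in\Lambda$ divide $(\lambda-\rho,\lambda+\rho)$ into one interval for each slot modulo $K$ with energy $\lambda$, and retune these slots to the midpoints. This gives $(i)$. Undoing the retunings and then moving linearly from $W^l$ to $W_0$ joins the new words to the old ones, with spectra in $U$. Changing the words of the rule gives $(ii)$.
\end{proof}

\subsection{Opening gaps}
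Let $\cA_1$ be the class of matrices with spectrum in $U$. Let $\cB_1$ be the class of matrices that have, for every $c$, as many eigenvalues in $U_c$ as their box has slots of the kind $c$.

\begin{Lemma}\label{lem:gaps}
Every disk in $\cA_1$ with boundary in $\cB_1$ can be deformed within $\cA_1$ to a disk in $\cB_1$ at cost $O(\varepsilon)$.
\end{Lemma}
\begin{proof}
We remove from the spectrum, one at a time, the points $\gamma\in U$ that separate two intervals $U_c$. Suppose that the $j$th eigenvalue $\lambda(x)$ takes the value $\gamma$. On $\partial B$ the sign of $\lambda-\gamma$ is constant, say negative. Let $Y$ be the first block in the tail with a slot belonging to the interval just above $\gamma$. Extend the box up to $Y$, and increase all links in it slightly for $x\notin\partial B$. Now $X(x)$ is a block for these $x$.

Retune the slot of $Y$ to $\mu(x)$, where $\mu$ is unchanged on $\partial B$, never goes far below $\gamma$, and $\operatorname{sgn}(\mu-\gamma)=-\operatorname{sgn}(\lambda-\gamma)$. Join $X$ to $Y$ by a small link $\tau(x)$, positive on the set $\{\lambda=\gamma\}$ and supported near it. There the diagonal resolvent entries of $X$ and $Y$ at the joined sites, taken at $\gamma$, have reciprocals that are positive multiples of $\lambda-\gamma$ and $\mu-\gamma$. The point $\gamma$ is an eigenvalue only if the product of these reciprocals equals $\tau^2$, which never happens. Of the two eigenvalues coming from $\lambda$ and $\mu$, exactly one is now below $\gamma$ for every $x$.

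The number of ordered eigenvalues that take the value $\gamma$ has therefore dropped. Points removed earlier stay outside the spectrum, and we can repeat. In the end the number of eigenvalues in each $U_c$ is constant on $B$. Each block is retuned at most once, and all other changes are arbitrarily small.
\end{proof}

By Lemma~\ref{lem:cells} we obtain a rule in $\cB_1$ with $\|\Phi(0)-J\|=O(\varepsilon)$. It involves finitely many continuous maps on cells. Hence its spectra lie in a union of nondegenerate compact intervals $I_c\subset U_c$. We number them $c=1,2,\dots$ in any order.

\subsection{Making the eigenvalues constant}
Write $I_c=[l_c,l_c+M_cw_c]$, with odd integers $M_c\ge5$ to be chosen. Number the slots of the kind $c$ by $k\in\bbZ$ from left to right. For $\phi\in\bbR$, retune them to
\begin{equation}\label{eq:energies}
l_c+M_cw_c\{k\phi\}\quad(k\text{ odd}),\qquad l_c+w_c\{M_ck\phi\}\quad(k\text{ even}),
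\end{equation}
where $\{\cdot\}$ is the fractional part. Fix an irrational $\phi_\infty$ and reduced fractions $\phi_\nu\to\phi_\infty$ with denominators $2^\nu$. A \emph{limit assignment} is a pointwise limit, as $\nu\to\infty$, of the energies \eqref{eq:energies} with $\phi=\phi_\nu$, where $k$ may be shifted by even integers depending on $c$ and $\nu$.

Both expressions in \eqref{eq:energies} equal $l_c+M_cw_ck\phi$ modulo $w_c$. So in a limit assignment two energies with index distance $j$ differ by at least $w_c\|jM_c\phi_\infty\|>0$. The energies in every tail are dense in $I_c$, and even slots have energies in $[l_c,l_c+w_c]$.

We choose $M_c$ inductively. Consider the stretch of blocks from one even slot of the kind $c$ to the next. Its length is bounded. Give the slots of each kind $c'>c$ \emph{auxiliary} energies in the interior of $I_{c'}$, periodic in $k$ and distinct within each stretch. Use a limit assignment for $c'<c$. All these energies in a stretch are then at distance at least $\sigma>0$ from each other and from $I_c$, with $\sigma$ independent of $M_c$. With $\omega$ from Lemma~\ref{lem:exchange}$(ii)$ for the compact family of retuned stretches, put $\delta_c=\omega(\sigma)/2$, and take $M_c$ so large that
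\begin{equation}\label{eq:w}
3w_c\le\omega(\delta_c/2).
\end{equation}

Let $\cA_2$ be the class of matrices with spectrum in $\bigcup I_c$. Let $\cB_2$ be the class of matrices whose eigenvalues, with multiplicity, are the energies of the slots in their box.

\begin{Proposition}\label{prop:freeze}
For a limit assignment, every disk in $\cA_2$ with boundary in $\cB_2$ can be deformed within $\cA_2$ to a disk in $\cB_2$ at cost $O(\varepsilon)$.
\end{Proposition}
\begin{proof}
We treat $I_1,I_2,\dots$ in turn, each from the top down. Write $l=l_c$, $w=w_c$ and
\[
F_h=I_1\cup\dots\cup I_{c-1}\cup\big(I_c\cap[h,\infty)\big).
\]
Suppose that the eigenvalues in $F_h$ do not depend on $x$. This holds initially with $h=\max I_c+w/2$. If $h\ge l+3w$, we achieve the same for $F_{h-w}$, and we put $F=F_{h-3w/2}$. In the last step, where $l+2w\le h<l+3w$, we achieve it for $F=F_l$. Since $w$ does not depend on the disk, finitely many steps suffice.

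\emph{Step 1: rearranging the tail.} In as long a part of the tail as is needed, retune the slots of the kinds $c'>c$ to their auxiliary energies. Except in the last step, also raise the even slots of the kind $c$ into $(h-2w,h-3w/2)$. Nothing moves in $F$. Call a slot of the kind $c$ \emph{active} if its energy lies in $(h-2w,h)$, or in $[l,h)$ in the last step. All even slots in the prepared part are active.

Any finite permutation of the active energies can be realized by an isospectral path that stays within $\varepsilon$ of a direct sum of retuned blocks. It suffices to transpose consecutive active slots. At most one slot of the kind $c$ lies between them. If there is none, or if its energy is at least $\delta_c$ away from $h$, use Lemma~\ref{lem:exchange}$(ii)$ and \eqref{eq:w}. Otherwise the three energies are within $2\delta_c=\omega(\sigma)$ of each other, and three transpositions of neighbors exchange the outer two.

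A path $Z(t)$ in the tail gives a deformation of the disk: use $X|_{\partial B}\oplus Z(t)$ on a collar, and $X\oplus Z(1)$ on the inner ball. On the collar the eigenvalues in $F$ are constant. We may therefore continue with the inner ball, the \emph{same} box and the rearranged tail. We keep the notation $B$, $X$.

\emph{Step 2: the induction.} Before any rearrangement, apply Lemma~\ref{lem:flow} with the set $F_h$, for a small time that vanishes exactly on $\partial B$. The spectrum is now simple on all of $B$. Let $\lambda_1>\dots>\lambda_r$ be the eigenvalues in $I_c$ below $h$. Each is constant on $\partial B$. We may assume that they are not all constant and, unless this is the last step, that $\max\lambda_1\ge h-w$.

Let $v_1$ be the boundary value of $\lambda_1$ if this is its maximum, and otherwise an energy from the tail slightly below the maximum. By Lemma~\ref{lem:BFR} we can replace $\lambda_1$ by $\min(\lambda_1,v_1)$ at arbitrarily small cost. In the last step we arrange in the same way that $e_*=\min\lambda_r$ is the boundary value of $\lambda_r$ or an energy from the tail. Fix $0<\zeta\le w$ with $\lambda_j-\lambda_{j+1}\ge\zeta$ on $B$. Choose energies $v_2>\dots>v_r$ from the tail just below $v_1$. Then the following holds.

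\begin{itemize}
\item[(H)] We have $v_1>\dots>v_r>v_1-\zeta/8$. The eigenvalues of $X$ in $F$ are simple. They are constants outside $[l,v_1]$, together with those of the numbers $m_j=\min(\lambda_j,v_j)$ that lie in $F$. Each $v_j$ is the boundary value of $m_j$ or the energy of a slot in the tail.
\end{itemize}
Keeping the functions $\lambda_j$ and the number $\zeta$, we show how to lower $v_1$ by at least $\zeta/4$.

\emph{Step 3: lowering $v_1$.} Choose $u\in(v_1-\zeta/3,v_1-\zeta/4)$ different from the boundary values of the $\lambda_j$. Prepare the beginning of the tail as in Step~1. Let $Y$ be its first block with an active slot, and extend the box up to $Y$. Reparametrize so that $X$ is radially constant near $\partial B$, and apply Lemma~\ref{lem:flow} with the set $F$. Then the $m_j$ have their boundary values outside a compact subset $B'$ of the interior of $B$. On $B'$ the matrices $X(x)$ are blocks, and their eigenvalues outside $F$ are interior points of the intervals $I_{c'}$.

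Let $\delta>0$ be small in terms of this compact family. Choose energies $u>u_1>\dots>u_r>u-\delta$ from the tail. Choose also a finite $\delta$-dense set $\mathcal N\subset(u,v_1)$ of energies from the tail, different from the $v_j$. If the boundary value of some $m_j$ lies in $(u,v_j)$, add it to $\mathcal N$. Put
\[
L_j=\{u_j\}\cup\big(\mathcal N\cap(u,v_j)\big)\cup\{v_j\},\qquad L=\bigcup_jL_j,\qquad z_j(x)=\max(m_j(x),u_j).
\]
All $u_j$, $v_j$ lie in an interval shorter than $\zeta$. Thus $z_j>u_j$ implies $z_i=v_i$ for $i<j$. Consequently $z(x)$ lies on the polygonal arc from $(u_1,\dots,u_r)$ to $(v_1,\dots,v_r)$ along which the coordinates increase one after the other. The points of $\prod L_j$ divide this arc into edges of length at most $3\delta$, and $z(\partial B)$ is one vertex.

Consider the first $|L|-r$ active slots after the box. To a vertex $z$ we associate the arrangement in which they carry the energies $L\setminus\{z_1,\dots,z_r\}$ in increasing order. By (H) and Step~1 we may assume that the tail has the arrangement associated with $z(\partial B)$.

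Now let $z(x)$ lie on an edge along which $z_j$ goes from $e$ to $e'$. On the first third of the edge, retune $m_j(x)$ to $e$, and permute the energies of these slots, as in Step~1, so that $Y$ carries $e'$. On the second third, exchange $e$ and $e'$ between $X(x)$ and $Y$ by Lemma~\ref{lem:exchange}$(i)$, marking all other eigenvalues in $I_1\cup\dots\cup I_c$. These are simple, because the constant energies are distinct and $Y$ has only one slot of the kind $c$. On the last third, retune $m_j(x)$ to $e'$ and restore the increasing order.

This defines a new disk in $\cA_2$, equal to the old one on $\partial B$. It is a deformation of the old disk. Indeed, first remove the link to $Y$ and undo the $O(\delta)$ retunings of $X(x)$, so that the blocks of the tail follow a fixed path parametrized by the arc. Then contract the arc to $z(\partial B)$.

The eigenvalues of the new disk in $F$ are constants outside $[l,v_1]$, the fixed set $L\setminus\{u_1,\dots,u_r\}$, and those $\min(\lambda_j,u_j)$ that lie in $F$. Each $u_j$ is the boundary value of $\min(\lambda_j,u_j)$ or is still in the tail. So (H) holds with $u_j$ in place of $v_j$.

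\emph{Step 4: conclusion.} We repeat Step~3 until $v_1<h-w$. All energies taken from the tail lie in $F$ and are active. In the last step we repeat until $v_1\le e_*+\zeta/2$. Then only $m_r$ can vary, and one more application, with $j=r$ only and $u=u_r=e_*$, makes it constant.

Finally, we enlarge the box to contain everything that has been used, restore the collars, and pass to the next value of $h$ with an untouched tail. Until a block joins the box, it is only retuned within its intervals and takes part in at most one transposition at a time. Afterwards it undergoes finitely many arbitrarily small changes. The total cost is $O(\varepsilon)$ by Lemma~\ref{lem:words}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A Jacobi matrix with finite spectrum has a vanishing link, so the distance is at least $\inf a_n$.

For the converse, change the words of our rule to those with the energies \eqref{eq:energies}, $\phi=\phi_\nu$, by linear retuning. We obtain rules in $\cA_2$ of a common range, given by a relatively compact family of maps on cells. We run the proof of Lemma~\ref{lem:cells} for $\cA_2$, $\cB_2$ and all large $\nu$ at once, keeping these two properties.

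On a $k$-cell $B$, the data are a box, its tail, their energies, and a map $G$ from $(B\times\{0\})\cup(\partial B\times[0,1])$ to $\cA_2$ that sends $\partial B\times\{1\}$ to $\cB_2$. As $\nu\to\infty$, the data accumulate on a compact set of data with limit assignments. For each of these, Proposition~\ref{prop:freeze} extends $G$ to $B\times[0,1]$, in a larger box, with $G(B\times\{1\})\subset\cB_2$.

A small correction of this extension serves for all nearby data. On $B\times\{1\}$ use the coordinates of Lemma~\ref{lem:BFR}: change the spectrum, extend the difference of the boundary values radially, and project onto $\Pi_N$. On $B\times[0,1]$ do the same with the coefficients and the retraction of Lemma~\ref{lem:flow}. The correction is continuous in the data. Finitely many such neighborhoods contain all data with large $\nu$, which completes the induction.

Fix a large $\nu$, and let $\Psi$ be the resulting rule in $\cB_2$. Then $\Psi(0)$ has finite spectrum and is within $O(\varepsilon)$ of $J$. The words have period $K'=2^\nu K$, so $\Psi(y)$ is uniformly norm continuous in $y$. It is invariant under $y\mapsto y+t\varrho$, and it is merely shifted when $y$ changes by an element of $K'\bbZ^{d+1}$. Hence $\Psi(0)$ is almost periodic.
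\end{proof}

\section{From finite spectrum to finite gap sets}\label{sec:fg}
\subsection{The isospectral torus}
Let $E=E_0\cup\dots\cup E_g$ be a finite gap set. For $v\in\bbR^{g+1}$ let $Q(v)$ be the least logarithmic energy
\[
I(\nu)=\iint\log\frac1{|x-x'|}\,d\nu(x)\,d\nu(x')
\]
of a signed measure on $E$ with $\nu(E_j)=v_j$. Let $m(v)$ be the first moment of the minimizer. Then $Q$ is a quadratic form and $m$ is a linear form, both continuous in the band edges. For an integer vector, $|N|$ denotes the sum of its entries.

\begin{Proposition}\label{prop:theta}
For a real linear form $w$, put $W(N)=e^{-Q(N)+w(N)}$ and
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau_n=\sum_{|N|=n}W(N),\qquad m_n=\frac1{\tau_n}\sum_{|N|=n}m(N)W(N),\\
a_n^2=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad b_n=m_{n+1}-m_n .
\end{gathered}
\end{equation}
These coefficients define an element of $J(E)$.
\end{Proposition}
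\begin{proof}
This is \cite[Theorem~9.4]{Teschl} after Poisson summation. Order the bands from left to right. Let $u_j(z)=u_j(\infty)+\operatorname{Re}(d_j/z)+\cdots$ be the harmonic measure of $E_j\cup\dots\cup E_g$, $1\le j\le g$, and let $\mathsf D$ be the matrix of Dirichlet products of these functions. The differentials $\partial u_j$ are normalized on the cycles over the gaps and have period matrix $\frac i2\mathsf D$. With the corresponding theta function and $z_n=z+nu(\infty)$, $z\in\bbR^g$, the cited formulas read
\[
a_n^2=\operatorname{cap}(E)^2\,\frac{\theta(z_{n+1})\theta(z_{n-1})}{\theta(z_n)^2},\qquad
b_n=m(\rho)+\frac12\sum_jd_j\,\partial_j\log\frac{\theta(z_{n+1})}{\theta(z_n)},
\]
where $\rho$ is the vector of equilibrium masses.

Let $v$ have total mass zero and put $V_j=v_j+\dots+v_g$. Its minimizer has potential $2\pi(\mathsf D^{-1}V)\cdot(u-u(\infty))$. Thus $Q(v)=2\pi V\cdot\mathsf D^{-1}V$ and $m(v)=2\pi\sum d_j(\mathsf D^{-1}V)_j$. By Poisson summation, $\theta(z)$ is a constant multiple of $\sum_k\exp(-2\pi(k-z)\cdot\mathsf D^{-1}(k-z))$. Finally, $Q(N)=Q(N-n\rho)-n^2\log\operatorname{cap}(E)$ for $|N|=n$. Completing the square absorbs $w$ into $z$, up to a factor exponential in $n$.
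\end{proof}

For a block with eigenvalues $\lambda_j$ and weights $\sigma_j$, Heine's formula says that \eqref{eq:tau} holds with sums over the $n$-element sets $S$ and
\begin{equation}\label{eq:heine}
W(S)=\prod_{j\in S}\sigma_j\prod_{j\ne j'\in S}|\lambda_j-\lambda_{j'}|,\qquad m(S)=\sum_{j\in S}\lambda_j .
\end{equation}
Here $W(S)/\tau_n$ is the square of a minor of the matrix of eigenvectors. We shall choose $E$ so that the two sums nearly agree.

\subsection{Weights for a matrix with finite spectrum}
Let $\Psi$ be the rule from the proof of Theorem~\ref{thm:finite}. Constants may now depend on $\Psi$. From here on $c$ denotes a slot modulo the period $K'$. The energies $\lambda_c$ are distinct, since the integers $M_c$ in \eqref{eq:energies} are odd. If $c$ belongs to type $i$, put $\rho_c=\varrho_i/K'$ and $\chi_c=(\varrho_j/\varrho_i)_{j\ne i}\in\bbR^d$. Then $\sum\rho_c=1$.

The eigenvectors of $\Psi(y)$ are labeled by pairs $(c,k)$, $k\in\bbZ$, where $k=0$ refers to the words with indices $0,\dots,K'-1$. Each is supported within bounded distance of its word and, up to sign, depends uniformly continuously on $y$. Let $t_{c,k}=k/\rho_c+\mathrm{const}$ be the time of that word at $y=0$.

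We identify an integer vector $N=(N_c)$ with the set of pairs $(c,k)$, $k<N_c$, and put $m(N)=\sum\lambda_cN_c$. Let $S_t$ be the set of pairs with time less than $t$. For a large constant $C_1$, let $\cS_n$ consist of the $N$ with $|N|=n$ that differ from $S_n$ only at times within $C_1$ of $n$.

\begin{Lemma}\label{lem:weights}
Let $\beta>0$. For large $T$ there are smooth functions $h_c$ on $\bbT^d$ with the following properties. They are bounded by $CT$, with $C$ independent of $\beta$ and $C_1$, and each derivative is $O_\beta(T)$. Define $W$ by $W(0)=1$ and
\begin{equation}\label{eq:ratio}
\log\frac{W(N+e_c)}{W(N)}=-Tt_{c,k}-h_c(k\chi_c)+2\sum_{c'\ne c}(N_{c'}-\rho_{c'}t_{c,k})\log|\lambda_c-\lambda_{c'}|,
\end{equation}
where $k=N_c$. Then \eqref{eq:tau}, with sums over $\cS_n$, gives the coefficients of $\Psi(0)$ up to $O(\beta)$, uniformly in $n$. The right side of \eqref{eq:ratio} decreases by at least $T/2$ when $k$ increases by one.
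\end{Lemma}
\begin{proof}
Move each block of $\Psi(y)$ by a small fixed fraction toward the center of its permutohedron. Its coefficients and squared minors change by at most $\beta$, and its weights $\sigma_{c,k}$ are now bounded below. Let $N^*$ be the set of pairs to the left of the block containing $(c,k)$, so that this block starts at the site $|N^*|$. Define $W^y$ by $W^y(0)=1$ and
\begin{equation}\label{eq:ratioy}
\log\frac{W^y(N+e_c)}{W^y(N)}=-T|N^*|+\log\sigma_{c,k}+2\sum_{c'\ne c}(N_{c'}-N^*_{c'})\log|\lambda_c-\lambda_{c'}|,\qquad k=N_c .
\end{equation}
As $T\to\infty$, the dominant elements of $\cS_n$ consist of all blocks up to some point and part of the next one. On these, $W^y$ is the weight \eqref{eq:heine} of that block, up to a factor exponential in $n$. Let $P_n$ be the probability distribution on $\cS_n$ given by the squared minors for $\Psi(0)$. It follows that for large $T$, and $y$ in a ball about $0$ that depends only on $\beta$, we have $|W^y/\tau^y_n-P_n|\le3\beta$. Likewise the coefficients computed from $W^y$ are within $3\beta$ of those of $\Psi(0)$.

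Let $\log W$ be the average of $\log W^y$ against a smooth even probability density on this ball. A geometric mean lies between the extreme values. So $W$, divided by the geometric mean of $\tau_n^y$, is within $3\beta$ of $P_n$. As $\cS_n$ has boundedly many elements, $\tau_n$ is this geometric mean times $1+O(\beta)$. This proves the claim for both $a_n$ and $b_n$.

Let $t$ be the time of $(c,k)$ at the parameter $y$, and put $z=(t\varrho-y)/K'$. By the invariance properties of $\Psi$, the numbers $\log\sigma_{c,k}$ and $N^*_{c'}-z_{i'}$, where $i'$ is the type of $c'$, are bounded measurable functions of $z$ modulo $\bbZ^{d+1}$. The coordinate of $z$ belonging to the type of $c$ is fixed modulo one. The other coordinates equal $k\chi_c$ plus an affine function of $y$ that maps onto $\bbR^d$. Averaging \eqref{eq:ratioy} therefore gives \eqref{eq:ratio}, where $h_c$ is the convolution of a function of size $O(T)$ with a fixed smooth kernel. The last claim holds because $|N^*|$ strictly increases with $k$.
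\end{proof}

\subsection{The choice of the set $E$}
By Dirichlet's theorem there are $\gamma>0$ and arbitrarily large integers $p$ such that $p\chi_c\equiv\vartheta_c\pmod{\bbZ^d}$ with $|\vartheta_c|\le p^{-\gamma}$ for all $c$. We take $T=C_0\log p$ with a large constant $C_0$, and let $p\to\infty$ with $\beta$ fixed. A quantity is \emph{negligible} if it is $O(\exp(-p^{\gamma'}))$ for some $\gamma'>0$.

For $\mu=(c,r)$, $0\le r<p$, put
\[
\lambda_\mu=\lambda_c+rp^{-4},\qquad\rho_\mu=\rho_c/p,\qquad f_\mu(x)=h_c(r\chi_c+x\vartheta_c)-\int h_c .
\]
The functions $f_\mu$ vary slowly. We first write them as sums of small sawtooth functions. Let $\saw(z)$ be $z$ minus the nearest integer.

Up to $o(1)$, only the Fourier modes $|\xi|\le\log p$ of $h_c$ matter. Since $\xi\cdot\vartheta_c\ne0$ for $\xi\ne0$, they give at most $B=(3\log p)^d$ terms $A\sin2\pi(\sigma x+\varphi)$ with $A\ge0$ and $0<\sigma\le p^{-\gamma}\log p$. We have
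\[
\sin2\pi(z+\varphi)=2\pi\int_0^1\saw(z+y)\big(1+\cos2\pi(y-\varphi)\big)\,dy .
\]
Put $\kappa=\beta/B$, and replace the integral by the average over $\lfloor\pi A/\kappa\rfloor$ equidistant quantiles of this density. As $\saw$ has bounded variation, the error in each term is $O(\kappa)$. Altogether
\begin{equation}\label{eq:saw}
f_\mu(x)=2\sum_j\kappa_j\saw(\sigma_jx+y_j)+O(\beta),\qquad x\in\bbR,
\end{equation}
with at most $\log^Cp$ terms. Here we have perturbed the common value $\kappa$ to numbers $\kappa_j$ that are at least $\log^{-C}p$ apart. For each $x$, at most $B$ of the arguments are within $p^{-\gamma/4}$ of a half-integer. The data $\kappa_j$, $\sigma_j$, $y_j$ depend on $\mu$; we write $\kappa$, $\sigma$, $y$ for the corresponding vectors.

Let $G$ be the Green function of the complement of $[-2,2]$, and put $x_j=2\cosh\kappa_j$, so that $G(x_j,\infty)=\kappa_j$. Let $K_\mu$ consist of $[-2,2]$ and small intervals centered at the $x_j$, whose arcsine measures have Green energies $t_{\mu,j}$. Put
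\[
E=\bigcup_\mu\big(\lambda_\mu+e^{-t_\mu}K_\mu\big),\qquad
G_\mu(v)=\sum_jt_{\mu,j}v_j^2+\sum_{j\ne j'}G(x_j,x_{j'})v_jv_{j'} .
\]
We describe a vector $\mathbf v$ of masses by the total masses $V_\mu$ of the groups and the vectors $v_\mu$ of masses of their small bands. Let $\boldsymbol\rho$ be the vector with $V_\mu=\rho_\mu$ and $v_\mu=\rho_\mu\sigma$. Define
\begin{gather}
t^0_\mu\rho_\mu=\frac T2+\sum_{\mu'\ne\mu}\rho_{\mu'}\log|\lambda_\mu-\lambda_{\mu'}|,\label{eq:t0}\\
Q_1(\mathbf v)=\sum_\mu\big(t^0_\mu V_\mu^2+G_\mu(v_\mu-V_\mu\sigma)\big)-\sum_{\mu\ne\mu'}V_\mu V_{\mu'}\log|\lambda_\mu-\lambda_{\mu'}|.\nonumber
\end{gather}
For large $C_0$ we have $t_\mu^0\ge2p$. The differential of $Q_1$ at $\boldsymbol\rho$ is $T\sum dV_\mu$.

\begin{Lemma}\label{lem:energy}
One can choose $t_\mu\ge p$ and $t_{\mu,j}\ge p^{\gamma/2}$ so that $Q$ and $Q_1$ have exactly the same differential at $\boldsymbol\rho$, and the forms $Q-Q_1$ and $m-\sum\lambda_\mu V_\mu$ have negligible coefficients.
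\end{Lemma}
\begin{proof}
Consider a measure of mass $V$ on $K_\mu$, and let $\nu'$ be its part on the small bands. Write it as $V$ times the arcsine measure of $[-2,2]$, plus $\nu'$ minus its balayage onto $[-2,2]$, plus a measure $\nu_0$ of mass zero on $[-2,2]$. Its energy is
\[
\iint G\,d\nu'd\nu'-2V\int G(\cdot,\infty)\,d\nu'+I(\nu_0).
\]
On each small band, split $\nu'$ into a multiple of the arcsine measure and a part of mass zero.

Apart from the logarithmic kernel within a single band, all kernels and functions in the total energy are smooth. After each band or group is rescaled to unit length, they differ negligibly from constants in every $C^k$ norm. A measure of mass zero on a unit interval acts on $C^2$ functions with norm $O(\sqrt I)$. Let $I_0\ge0$ be the sum of the energies of all parts of mass zero. The total energy is then $Q_0(\mathbf v)+I_0$, up to a negligible multiple of $\|\mathbf v\|_2^2+I_0$, where
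\[
Q_0(\mathbf v)=\sum_\mu\big(t_\mu V_\mu^2+G_\mu(v_\mu)-2V_\mu\,\kappa\cdot v_\mu\big)-\sum_{\mu\ne\mu'}V_\mu V_{\mu'}\log|\lambda_\mu-\lambda_{\mu'}| .
\]
Minimizing shows that $Q-Q_0$ is negligible, and that $I_0$ is a negligible multiple of $\|\mathbf v\|_2^2$ for the minimizer. This also gives the claim about $m$.

Now determine the parameters from $t_\mu=t_\mu^0+\kappa\cdot\sigma+s_\mu$ and $(G_\mu\sigma)_j=\kappa_j+s_{\mu,j}$, where all $|s|\le1/p$. The required lower bounds hold on this cube. Equality of the differentials at $\boldsymbol\rho$ is an equation $s=R(s)$, with $R$ continuous and negligible. Brouwer's theorem gives a solution. It is negligible, and hence so is $Q_0-Q_1$.
\end{proof}

Exact equality of the differentials prevents errors from accumulating along the lattice. Indeed, it gives
\begin{equation}\label{eq:centered}
(Q-Q_1)(\mathbf v)=(Q-Q_1)(\mathbf v-n\boldsymbol\rho)\qquad\text{for all }n .
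\end{equation}

\subsection{Comparison of the weights}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf y$ have $V_\mu=0$ and $v_\mu=y$, with $y_j\in[0,1]$ from \eqref{eq:saw}. By Proposition~\ref{prop:theta}, the weight
\begin{equation}\label{eq:final}
\exp\Big(-Q(\mathbf N-\mathbf y)+\sum_\mu w_\mu V_\mu\Big),\qquad \mathbf N=(V_\mu,v_\mu)\text{ integral},
\end{equation}
defines some $J'\in J(E)$. We show that $J'$ is within $O(\beta)$ of $\Psi(0)$ for suitable $w_\mu$. We first work with $Q_1$ in place of $Q$.

Summation over the masses of the small bands produces factors $Z_\mu(V_\mu)$, where
\[
Z_\mu(x)=\sum_v\exp\big(-G_\mu(v-y-x\sigma)\big).
\]
The logarithmic derivative of $Z_\mu$ is the mean of $2G_\mu\sigma\cdot(v-y-x\sigma)$. The diagonal of $G_\mu$ is at least $p^{\gamma/2}$, and its off-diagonal part has norm at most $\log^Cp$. So the mean of $v_j-y_j-x\sigma_j$ is bounded. It equals $-\saw(\sigma_jx+y_j)$ up to a negligible error, unless the argument is within $p^{-\gamma/4}$ of a half-integer. Since $G_\mu\sigma-\kappa$ is negligible, \eqref{eq:saw} gives
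\[
\log\frac{Z_\mu(l+1)}{Z_\mu(l)}=-f_\mu(l)+O(\beta),\qquad l\in\bbZ .
\]

We identify $(V_\mu)$ with the set $S$ of pairs $(c,r+pl)$, $l<V_{(c,r)}$, and write $\widetilde W(S)$ for the summed weight. Let $i=(c,k)$, $k=r+pV_\mu$, be the first missing pair in the class $\mu=(c,r)$. By \eqref{eq:t0},
\begin{equation}\label{eq:ratio2}
\log\frac{\widetilde W(S\cup i)}{\widetilde W(S)}=w'_\mu-Tt_i-h_c(k\chi_c)+2\sum_{\mu'\ne\mu}(V_{\mu'}-\rho_{\mu'}t_i)\log|\lambda_\mu-\lambda_{\mu'}|+O(\beta),
\end{equation}
where $w'_\mu-w_\mu$ depends only on $\mu$. Suppose that $S$ is given by a vector $N=(N_c)$ at bounded distance from $S_{t_i}$. The terms with $\mu'=(c,r')$ then depend only on $\mu$, and we choose $w_\mu$ so that $w'_\mu$ cancels them. The remaining terms agree with the sum in \eqref{eq:ratio} up to $O(p^{-2})$. Consequently,
\begin{equation}\label{eq:compare}
\widetilde W=\mathrm{const}\cdot(1+O(\beta))\,W\qquad\text{on }\cS_{n-1}\cup\cS_n\cup\cS_{n+1}.
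\end{equation}

Next we show that the other sets with $\sum V_\mu=n$ contribute little. Let $\Delta$ be the symmetric difference of $S$ and $S_n$, and put $\ell=\sum_{i\in\Delta}|t_i-n|$. The times have bounded density, so $(\#\Delta)^2\le C(\ell+1)$. For $S=S_{t_i}$ the right side of \eqref{eq:ratio2} is $-Tt_i+O(T)$, and each change of $S$ by one pair alters it by $O(\log p)$. Passing from $S_n$ to $S$ one pair at a time, we get
\[
\log\widetilde W(S)=\mathrm{const}-T\ell+O\big(T\sqrt{\ell+1}\big)+O\big((\ell+1)\log p\big),
\]
where the first term depends only on $n$. The implied constants do not depend on $C_0$, $C_1$ or $\beta$. There are at most $e^{C(L+1)}$ sets with $\ell\le L$, and one of them has $\ell=O(1)$. Thus we can fix $C_1$ so that, for all large $C_0$, the sets with $\ell>C_1$ carry a fraction $O(1/p)$ of the sum. This stays true if their weights are multiplied by $e^{\ell}$.

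Boundedly many sets remain. If one of them is not in $\cS_n$, it contains some $(c,k+1)$ but not $(c,k)$. On these sets \eqref{eq:ratio2} and \eqref{eq:ratio} differ by $O(\log p)$, with a constant independent of $C_0$. By the last claim of Lemma~\ref{lem:weights}, exchanging the two pairs increases the weight by a factor of at least $e^{T/2}p^{-C}\ge p$, provided $C_0$ is large. Boundedly many exchanges lead into $\cS_n$. So these sets also carry a fraction $O(1/p)$.

Finally, we return from $Q_1$ to $Q$. By \eqref{eq:centered} and Lemma~\ref{lem:energy}, the exponent in \eqref{eq:final} changes by a negligible multiple of
\[
\|\mathbf N-\mathbf y-n\boldsymbol\rho\|_2^2\le p^C\Big(1+\ell+\sum_\mu\|v_\mu-y-V_\mu\sigma\|_2^2\Big).
\]
By the decay just established, this changes $\tau_n$ by a factor $1+o(1)$, and the mean of $m(\mathbf N-\mathbf y-n\boldsymbol\rho)$ by $o(1)$, uniformly in $n$. In $m_{n+1}-m_n$ we may likewise replace $m$ by $\sum\lambda_\mu V_\mu$, and then $\lambda_\mu$ by $\lambda_c$.

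Together with \eqref{eq:compare} and Lemma~\ref{lem:weights}, this shows that $\|J'-\Psi(0)\|=O(\beta)$. Since $\beta$ and $\varepsilon$ are arbitrary, every matrix with \eqref{eq:zeros} is a norm limit of elements of $\FG$. The reduction that led to \eqref{eq:zeros} now gives the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMST} Arnoux P., Mauduit C., Shiokawa I., Tamura J., Complexity of sequences defined by billiard in the cube, \emph{Bull. Soc. Math. France} \textbf{122} (1994), 1--12.
\bibitem{ABD} Avila A., Bochi J., Damanik D., Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts, \emph{Duke Math. J.} \textbf{146} (2009), 253--280.
\bibitem{Berg} Berg I.D., On approximation of normal operators by weighted shifts, \emph{Michigan Math. J.} \textbf{21} (1974), 377--383.
\bibitem{BDGL} Binder I., Damanik D., Goldstein M., Luki\'c M., Comb domains of Schr\"odinger operators with small quasi-periodic potentials, \emph{J. Spectr. Theory} \textbf{16} (2026), 1143--1196.
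\bibitem{BFR} Bloch A.M., Flaschka H., Ratiu T., A convexity theorem for isospectral manifolds of Jacobi matrices in a compact Lie algebra, \emph{Duke Math. J.} \textbf{61} (1990), 41--65.
\bibitem{BDE} Bonnet G., David F., Eynard B., Breakdown of universality in multi-cut matrix models, \emph{J. Phys. A} \textbf{33} (2000), 6739--6768.
\bibitem{Eich} Eichinger B., Periodic GMP matrices, \emph{SIGMA} \textbf{12} (2016), 066, arXiv:1601.07303.
\bibitem{EE} Elliott G.A., Evans D.E., The structure of the irrational rotation $C^*$-algebra, \emph{Ann. of Math.} \textbf{138} (1993), 477--501.
\bibitem{Lev1} Levitan B.M., Approximation of infinite-zone potentials by finite-zone potentials, \emph{Math. USSR-Izv.} \textbf{20} (1983), 55--87.
\bibitem{Lev2} Levitan B.M., On the closure of the set of finite-zone potentials, \emph{Math. USSR-Sb.} \textbf{51} (1985), 67--89.
\bibitem{Mar} Marchenko V.A., The Cauchy problem for the KdV equation with non-decreasing initial data, in \emph{What is Integrability?}, Springer, Berlin, 1991, 273--318.
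\bibitem{MO} Marchenko V.A., Ostrovskii I.V., Approximation of periodic by finite-zone potentials, \emph{Selecta Math. Soviet.} \textbf{6} (1987).
\bibitem{Mum} Mumford D., \emph{Tata lectures on theta. II}, Birkh\"auser, Boston, 1984.
\bibitem{SY} Sodin M., Yuditskii P., Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, \emph{J. Geom. Anal.} \textbf{7} (1997), 387--435.
\bibitem{Teschl} Teschl G., \emph{Jacobi operators and completely integrable nonlinear lattices}, Amer. Math. Soc., Providence, RI, 2000.
\bibitem{Tomei} Tomei C., The topology of isospectral manifolds of tridiagonal matrices, \emph{Duke Math. J.} \textbf{51} (1984), 981--996.
\bibitem{Yud} Yuditskii P., Killip--Simon problem and Jacobi flow on GMP matrices, \emph{Adv. Math.} \textbf{323} (2018), 811--865, arXiv:1505.00972.
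\end{thebibliography}
\end{document}
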